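\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb{R}}
\newcommand\sV{\mathcal{V}}
\newcommand\ol{\overline}
\DeclareMathOperator{\Int}{Int}
\renewcommand\epsilon{\varepsilon}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hyperbolicity cones and the intermediate value theorem]{Hyperbolicity cones, interlacers, and the intermediate value theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kummer, Plaumann, and Vinzant showed that the interlacers of a hyperbolic polynomial, and with them its closed hyperbolicity cone, form linear slices of the cone of nonnegative polynomials. We give a short proof of both statements from the definitions. After exchanging the two directions in a Wronskian, the essential step is a single application of the intermediate value theorem to the chain of inequalities in Rolle's theorem. The argument uses no complex analysis and no earlier result on hyperbolic polynomials. In particular, G\r{a}rding's convexity theorem is not assumed, and we obtain it as a corollary.
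\end{abstract}

\maketitle

\section{Introduction}

Let $f\in\R[x]_d$ be a form of degree $d\ge1$ in $x=(x_1,\dots,x_n)$, and let $e\in\R^n$ satisfy $f(e)>0$. One calls $f$ \textbf{hyperbolic} with respect to $e$ if for each $a\in\R^n$ there are real numbers $\lambda_1(a)\le\cdots\le\lambda_d(a)$ with
\begin{equation}\label{eq:eigen}
f(te+a)\;=\;f(e)\prod_{i=1}^d\bigl(t+\lambda_i(a)\bigr).
\end{equation}
These numbers are the \textbf{eigenvalues} of $a$, and the \textbf{hyperbolicity cone} is
\[
C(f,e)\;=\;\{a\in\R^n\;:\;\lambda_1(a)>0\}.
\]
For the determinant of a symmetric matrix and $e=I$, we recover the usual eigenvalues and the positive definite cone. G\r{a}rding's theorem \cite{Gar} says that $C(f,e)$ is always convex and that each of its points is a direction of hyperbolicity for $f$.

\begin{Def}
Suppose that $p\in\R[t]$ has degree $d$ and real roots $\alpha_1\le\cdots\le\alpha_d$. A polynomial $q$ of degree $d-1$ \textbf{interlaces} $p$ if its roots $\beta_i$ are real and can be numbered so that
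\[
\alpha_1\le\beta_1\le\alpha_2\le\cdots\le\beta_{d-1}\le\alpha_d.
\]
A form $h\in\R[x]_{d-1}$ \textbf{interlaces $f$ with respect to $e$} if this relation holds between $q=h(te+x)$ and $p=f(te+x)$ for all $x\in\R^n$.
\end{Def}

Write $D_a$ for the derivative in the direction $a$, and put
\[
\Delta_{e,a}f\;=\;D_ef\cdot D_af-f\cdot D_eD_af.
\]
The main result of Kummer, Plaumann, and Vinzant \cite[Thm.~3.1]{KPV} states that, for square-free $f$, a point $a$ lies in $\ol{C(f,e)}$ exactly when $D_af$ lies in the cone of interlacers of $f$, and exactly when $\Delta_{e,a}f$ is nonnegative on $\R^n$. It rests on their description of all interlacers \cite[Thm.~2.1]{KPV}. Saunderson \cite{Sau} proved a version for B\'ezout matrices, and Sawall and Schweighofer \cite{SS} recently gave a related description of rigidly convex sets.

The difficult part is to show that $\Delta_{e,a}f\ge0$ for $a\in C(f,e)$. Each argument for this that we know of starts from a substantial theorem. The one in \cite{KPV} uses both halves of G\r{a}rding's theorem to follow the roots of $f$ on a line whose direction turns from $e$ to $a$. Saunderson uses the result of Atiyah, Bott, and G\r{a}rding \cite[Lemma~3.27]{ABG} that the eigenvalues of $ta+x$ can be arranged into real analytic, nondecreasing functions of $t$. One can also use G\r{a}rding's theorem to pass to stable polynomials and apply Br\"and\'en's inequality \cite[\S5]{Bra}. Finally, one can restrict to the span of $e$, $a$, and $x$ and combine the Helton--Vinnikov theorem \cite{HV} with \cite[Thm.~4.2]{KPV}.

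In this paper, we show that none of these results is needed. The polynomial $\Delta_{e,a}f$ is symmetric in $e$ and $a$, as noted in \cite{KPV}, so it is a Wronskian in two ways. It is the Wronskian of $f$ and $D_af$ along $e$, and it is the Wronskian of $f$ and $D_ef$ along $a$. We use the second reading, because Rolle's theorem already places the sheets of $\{D_ef=0\}$ between those of $\{f=0\}$. A line with direction $a\in C(f,e)$ starts below all of these sheets and ends above all of them, so its last crossings with them occur in order. On a general line, this exhibits all the roots of $f$ and $D_ef$ and shows that they interlace. Hence their Wronskian is nonnegative.

The closest earlier argument is the proof of G\r{a}rding's theorem by Harvey and Lawson \cite{HL}, which counts crossings with the sheets of $f$ alone; see Remark~\ref{rem:credit}. Section~\ref{sec:int} contains the crossing argument and the description of all interlacers. In Section~\ref{sec:cone} we finish the proof of the main theorem and deduce G\r{a}rding's theorem from it. No proof below depends on the works cited.

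\section{Interlacers and change of direction}\label{sec:int}

Throughout, $f\in\R[x]_d$ is hyperbolic with respect to $e$, with $f(e)>0$ and real zero set $\sV_\R(f)$. We set
\[
\Int(f,e)\;=\;\{0\}\cup\bigl\{h\in\R[x]_{d-1}\;:\;h(e)>0\text{ and $h$ interlaces $f$ with respect to $e$}\bigr\}.
\]
The zero form is included tacitly in \cite{KPV}, where this set is a closed cone.

\begin{Thm}[{\cite[Thm.~2.1]{KPV}}]\label{thm:int}
If $f$ is square-free, then the following conditions on a form $h\in\R[x]_{d-1}$ are equivalent:
\begin{enumerate}
\item $h\in\Int(f,e)$;
\item $h\in\Int(f,a)$ for every $a\in C(f,e)$;
\item $D_ef\cdot h\ge0$ on $\sV_\R(f)$;
\item $D_ef\cdot h-f\cdot D_eh\ge0$ on $\R^n$.
\end{enumerate}
\end{Thm}

We prove this after three lemmas, of which the first two are standard. We use \emph{continuity of roots} in the following form. If real-rooted polynomials of degree $m$ converge to a polynomial of degree $m$, then the limit is real-rooted and the ordered roots converge to its ordered roots. Indeed, the vectors of ordered roots are bounded, and each of their accumulation points gives a factorization of the limit.

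\begin{Lemma}\label{lem:uni}
Let $p\in\R[t]$ have degree $d$, positive leading coefficient, and real roots $\alpha_1<\cdots<\alpha_d$. For $q\in\R[t]$ of degree less than $d$, the following are equivalent:
\begin{enumerate}
\item[(a)] $q=0$, or $q$ has positive leading coefficient and interlaces $p$;
\item[(b)] $p'q\ge0$ at the roots of $p$;
\item[(c)] $p'q-pq'\ge0$ on $\R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $c_i=q(\alpha_i)/p'(\alpha_i)$, so that (b) means that all $c_i\ge0$. Lagrange interpolation gives
\[
q=\sum_{i=1}^d c_i\,\frac{p}{t-\alpha_i},
\qquad\text{and so}\qquad
p'q-pq'=-p^2\Bigl(\frac qp\Bigr)'=\sum_{i=1}^d c_i\Bigl(\frac{p}{t-\alpha_i}\Bigr)^2 .
\]
Thus (b) implies (c), and evaluating at the $\alpha_i$ gives the converse.

The sign of $p'(\alpha_i)$ is $(-1)^{d-i}$. Under (a), factoring $q$ shows that $(-1)^{d-i}q(\alpha_i)\ge0$, which is (b). If (b) holds and $q\ne0$, then $q$ has degree $d-1$ and positive leading coefficient by the first formula. For $\epsilon>0$, the polynomial $q+\epsilon p'$ has sign $(-1)^{d-i}$ at $\alpha_i$, so it interlaces $p$. Letting $\epsilon\to0$ gives (a).
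\end{proof}

We call a line in $\R^n$ \textbf{general} if it contains no common zero of $f$ and $D_ef$.

\begin{Lemma}\label{lem:general}
If $f$ is square-free and $a\ne0$, then the line $x+\R a$ is general for all $x$ in a dense open subset of $\R^n$.
\end{Lemma}

\begin{proof}
Let $g$ be an irreducible factor of $f$. Since $D_eg(e)=\deg(g)\,g(e)\ne0$, the form $D_eg$ is nonzero and of smaller degree than $g$. So $g$ divides neither $D_eg$ nor $f/g$, and by the product rule it does not divide $D_ef$. Thus $f$ and $D_ef$ are coprime. Their images $f(ta+x)$ and $D_ef(ta+x)$ under the automorphism $x\mapsto ta+x$ of $\R[x,t]$ are coprime in $\R[x,t]$, and hence in $\R(x)[t]$ by Gauss's lemma. Clearing denominators in B\'ezout's identity, we find a nonzero $r\in\R[x]$ in the ideal that they generate in $\R[x,t]$. The line is general whenever $r(x)\ne0$.
\end{proof}

The next lemma is the heart of the proof.

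\begin{Lemma}\label{lem:cross}
Let $a\in C(f,e)$. Then $f(a)>0$ and $D_ef(a)>0$. If the line $x+\R a$ is general, then $f(ta+x)$ has $d$ distinct real roots and is interlaced by $D_ef(ta+x)$.
\end{Lemma}

\begin{proof}
For $y\in\R^n$, Rolle's theorem applied to \eqref{eq:eigen} gives
\[
D_ef(te+y)=d\,f(e)\prod_{i=1}^{d-1}\bigl(t+\mu_i(y)\bigr),
\quad\text{where}\quad
\lambda_1\le\mu_1\le\lambda_2\le\cdots\le\mu_{d-1}\le\lambda_d .
\]
Rename the functions in this chain $\nu_1\le\cdots\le\nu_{2d-1}$. They are continuous and satisfy $\nu_k(cy)=c\,\nu_k(y)$ for $c>0$. Setting $t=0$, we have
\begin{equation}\label{eq:factor}
f=f(e)\,\nu_1\nu_3\cdots\nu_{2d-1}
\qquad\text{and}\qquad
D_ef=d\,f(e)\,\nu_2\nu_4\cdots\nu_{2d-2}.
\end{equation}
Every $\nu_k$ is positive at $a$ and negative at $-a$, because $\lambda_1(a)=-\lambda_d(-a)>0$. In particular, $f(a)$ and $D_ef(a)$ are positive.

It also follows that $\nu_k(ta+x)=|t|\,\nu_k(\pm a+x/|t|)$ has the sign of $t$ when $|t|$ is large. By the intermediate value theorem, this function of $t$ has a largest zero $t_k$, beyond which it is positive. Since $\nu_{k+1}\ge\nu_k$, we have $t_{k+1}\le t_k$. By \eqref{eq:factor}, equality would give a common zero of $f$ and $D_ef$ on the line. Hence
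\[
t_1>t_2>\cdots>t_{2d-1}.
\]
The $d$ terms of odd index are roots of $f(ta+x)$, and the $d-1$ terms of even index are roots of $D_ef(ta+x)$. These polynomials have degrees $d$ and $d-1$, so they have no other roots.
\end{proof}

\begin{Example}
For $f=x_1^2-x_2^2-x_3^2$ and $e=(1,0,0)$, the chain is $x_1-\rho\le x_1\le x_1+\rho$ with $\rho=(x_2^2+x_3^2)^{1/2}$. The lemma says that a timelike line missing the origin first leaves the past light cone, then crosses the plane $x_1=0$, and then enters the future light cone.
\end{Example}

\begin{Cor}\label{cor:wronskian}
If $f$ is square-free and $a\in C(f,e)$, then $f$ is hyperbolic with respect to $a$, and $\Delta_{e,a}f\ge0$ on $\R^n$.
\end{Cor}

\begin{proof}
On a general line, Lemma~\ref{lem:cross} shows that $p=f(ta+x)$ has $d$ distinct real roots and that $q=D_ef(ta+x)$ satisfies condition (a) of Lemma~\ref{lem:uni}. Condition (c) at $t=0$ reads $\Delta_{e,a}f(x)\ge0$. This inequality and the reality of the roots extend to all $x$ by Lemma~\ref{lem:general} and continuity.
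\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
We may assume that $h\ne0$. \smallskip

($1\Rightarrow4$) If $x+\R e$ is general, then $p=f(te+x)$ has simple roots. Lemma~\ref{lem:uni} with $q=h(te+x)$ and $t=0$ gives the inequality at $x$. Such points $x$ are dense. \smallskip

($4\Rightarrow3$) Restrict to $\sV_\R(f)$. \smallskip

($3\Rightarrow2$) Let $a\in C(f,e)$ and take a general line $x+\R a$ with $h(x)\ne0$. By Lemma~\ref{lem:cross}, $f$ has $d$ distinct zeros on it. At each of them we have $D_ef\ne0$ and $D_ef\cdot h\ge0$, and also $D_ef\cdot D_af\ge0$ by Corollary~\ref{cor:wronskian}. So $D_af\cdot h\ge0$ there. By Lemma~\ref{lem:uni}, the polynomial $h(ta+x)$ interlaces $f(ta+x)$, and its leading coefficient $h(a)$ is positive. Such points $x$ are dense, so interlacing holds for all $x$ by continuity of roots. \smallskip

($2\Rightarrow1$) Take $a=e$.
\end{proof}

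\begin{Cor}
For square-free $f$, the set $\Int(f,e)$ is a closed convex cone, and the map $h\mapsto D_ef\cdot h-f\cdot D_eh$ identifies it with a linear slice of the cone of nonnegative forms of degree $2d-2$.
\end{Cor}

\begin{proof}
By Theorem~\ref{thm:int}, $\Int(f,e)$ is the preimage of that cone under this linear map. If $h$ is in the kernel, then both $h$ and $-h$ lie in $\Int(f,e)$, which forces $h=0$.
\end{proof}

\begin{Remark}\label{rem:credit}
Harvey and Lawson \cite[Thm.~2.9]{HL} find the roots of $f(ta+x)$ by observing that each eigenvalue of $ta+x$ runs from $-\infty$ to $\infty$, and we take this idea from them. They first make the eigenvalues analytic in $t$ by local uniformization of a complex curve. Related pictures appear in the nested ovaloids of \cite[\S5]{HV} and in Fisk's treatment of polynomials in two variables \cite{Fis}. What we add is to run the count on $f$ and $D_ef$ together, recording only the last crossings. This requires nothing beyond continuity, and by the symmetry of $\Delta_{e,a}f$ it yields the inequality at once. Lemma~\ref{lem:uni} is classical (see \cite[\S2.3]{Wag}), and the comparison of signs in ($3\Rightarrow2$) follows \cite{KPV}.
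\end{Remark}

\section{Hyperbolicity cones as linear slices}\label{sec:cone}

We now have all of the main theorem except for one inclusion, which is a computation in the span of $e$ and $a$.

\begin{Thm}[{\cite[Thm.~3.1]{KPV}}]\label{thm:cone}
If $f$ is square-free, then
\begin{equation}\label{eq:main}
\ol{C(f,e)}\;=\;\{a\in\R^n:D_af\in\Int(f,e)\}\;=\;\{a\in\R^n:\Delta_{e,a}f\ge0\text{ on }\R^n\}.
\end{equation}
Thus $a\mapsto D_af$ maps $\ol{C(f,e)}$ onto the part of $\Int(f,e)$ lying in the span of the partial derivatives of $f$, and $\ol{C(f,e)}$ is the preimage of the cone of nonnegative forms of degree $2d-2$ under a linear map.
\end{Thm}

\begin{proof}
The second and third sets agree by Theorem~\ref{thm:int} with $h=D_af$. The third set is closed, so it contains $\ol{C(f,e)}$ by Corollary~\ref{cor:wronskian}.

Conversely, suppose that $\Delta_{e,a}f\ge0$ and write $\lambda_i=\lambda_i(a)$. Homogenizing \eqref{eq:eigen} gives $f(te+sa)=f(e)\prod_i(t+s\lambda_i)$. Where $f$ does not vanish, $\Delta_{e,a}f/f^2=-D_eD_a\log|f|$. Hence for $t\notin\{-\lambda_1,\dots,-\lambda_d\}$,
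\begin{equation}\label{eq:poles}
0\;\le\;\frac{\Delta_{e,a}f(te+a)}{f(te+a)^2}
\;=\;-\frac{\partial^2}{\partial t\,\partial s}\sum_{i=1}^d\log|t+s\lambda_i|\,\bigg|_{s=1}
\;=\;\sum_{i=1}^d\frac{\lambda_i}{(t+\lambda_i)^2}.
\end{equation}
If $\lambda_1$ were negative, the last sum would tend to $-\infty$ as $t\to-\lambda_1$. So $\lambda_1\ge0$. Then $\lambda_1(a+\epsilon e)=\lambda_1+\epsilon>0$ for all $\epsilon>0$, and $a\in\ol{C(f,e)}$.
\end{proof}

\begin{Remark}
The line $te+a$ is also the test line in \cite{KPV}, and the quotient $D_af/f$ is the basic object in \cite{Sau}. Formula \eqref{eq:poles} combines the two. It replaces the case distinction and the comparison of reciprocal roots in \cite{KPV}, and it covers zero and repeated eigenvalues as well.
\end{Remark}

Let $g$ be the product of the distinct irreducible factors of an arbitrary hyperbolic form $f$, with the sign chosen so that $g(e)>0$. On every line, $f$ and $g$ have the same roots apart from multiplicities. They therefore have the same directions of hyperbolicity and the same cone. So Theorem~\ref{thm:cone} describes every closed hyperbolicity cone, and G\r{a}rding's theorem follows.

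\begin{Cor}[G\r{a}rding \cite{Gar}]
Any form $f$ that is hyperbolic with respect to $e$ is hyperbolic with respect to each point of $C(f,e)$. This cone is convex and is a connected component of $\R^n\setminus\sV_\R(f)$.
\end{Cor}

\begin{proof}
We may take $f$ square-free, and then the first claim is part of Corollary~\ref{cor:wronskian}. Since $\Delta_{e,a}f$ is linear in $a$, the last set in \eqref{eq:main} is convex. Hence so is $C(f,e)=\ol{C(f,e)}+\R_{>0}\,e$. Finally, $\lambda_1$ is continuous and has no zero in $\R^n\setminus\sV_\R(f)$, so $C(f,e)$ is open and closed in that set.
\end{proof}

\end{document}
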